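\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\lt}[1]{\mathsf{#1}}
\newcommand{\bos}{{\vdash}}
\newcommand{\eos}{{\dashv}}

\begin{document}
\title{On $\FO^2$ quantifier alternation over traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We extend the theory of the $\FO^2$ alternation hierarchy from words to
Mazurkiewicz traces. When traces are viewed as dependence graphs, level $m$
corresponds exactly to the pseudovariety $\RR_{m+1}\cap\LL_{m+1}$, and
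membership, separation and covering are decidable at every full level and every
half level. When traces are viewed as partial orders, membership is undecidable
at every level $m\ge2$, even for languages known to lie in level $m+1$, and
separation is undecidable already at level 1. On words the two views coincide.
\end{abstract}

The number of quantifier alternations needed to express a property is a basic
measure of its complexity, and one would like to compute it. For $\FO^2[<]$, the
two-variable logic of finite words, Weis and Immerman \cite{WI} showed that the
fragments $\FO^2_m$ with $m$ blocks of quantifiers form a strict hierarchy.
Kufleitner and Weil \cite{KW09} placed $\FO^2_m$ between the pseudovarieties
$\RR_m\vee\LL_m$ and $\RR_{m+1}\cap\LL_{m+1}$. They deduced that the level of a
language can be computed within one unit, and they conjectured that their upper
bound is exact.

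The case of words is now well understood. The conjecture was proved in
\cite{KW12}, and decidability was obtained independently by Krebs and Straubing
\cite{KS}. The half levels were characterized by Fleischer, Kufleitner and
Lauser \cite{FKL}. Separation and covering were solved by Henriksson and
Kufleitner \cite{HK} and by Place \cite{Place}, and membership is known to be
decidable for several richer signatures \cite{KL,Place}.

Our subject is the same hierarchy over Mazurkiewicz traces, in which some pairs
of letters commute. The order of a word has two standard generalizations to
traces: the edge relation $E$ of the dependence graph, and its transitive closure
$<$. Diekert, Horsch and Kufleitner \cite{DHK} showed that $\FO^2[E]$ corresponds
to the pseudovariety $\DA$, as it does on words, and that $\FO^2[<]$ is strictly
more expressive. We are not aware of earlier results on the higher levels of the
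alternation hierarchy within either logic.

Our first results concern dependence graphs. We prove that $\FO^2_m[E]$
corresponds to $\RR_{m+1}\cap\LL_{m+1}$ over every trace monoid
(Theorem~\ref{thm:alg}), and that covering is decidable at all full and half
levels (Theorem~\ref{thm:cover}). The theorems for words are the special case
where no letters commute. They do not directly give the general case, because a
sentence on words may compare the positions of commuting letters, and a
separating language of words need not be closed under commutation.

We then show that the corresponding statement for partial orders is false:
$\FO^2_m[<]$-definability over traces is undecidable for each $m\ge2$
(Theorem~\ref{thm:undec}). The languages in the proof all lie in level $m+1$.
Thus the unit of uncertainty in \cite{KW09}, which could be removed for words,
cannot be removed for partial orders.

\section{A framework for $\FO^2_m$ over traces}

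A \emph{dependence alphabet} is a finite set $A$ with a reflexive and symmetric
relation $D$. The monoid $\MM(A,D)$ of \emph{traces} is the quotient of $A^*$
obtained by letting independent letters commute; see \cite{Book}. The words in a
trace are its \emph{linearizations}, and the labelled positions of any one of them
are its \emph{events}. We write $pEq$ if $p$ precedes $q$ and their labels are
dependent, and $<$ for the transitive closure of $E$. Distinct incomparable
events are \emph{concurrent}, written $p\parallel q$.

Events with the same label are totally ordered. If $p<q$, there is an $E$-path
from $p$ to $q$ with at most $|A|$ edges. In a product of traces, the relation
$E$ between events of different factors depends only on their labels and on the
order of the factors. An \emph{embedding} is a map which preserves labels and
$E$; it is automatically injective and reflects $E$. We write $s\sqsubseteq t$ if
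$s$ embeds in $t$. In that case every linearization of $t$ has a linearization of
$s$ as a subword. By Higman's lemma, $\sqsubseteq$ is a well-quasi-order.

Formulas use two variables, equality, the letter predicates, and either $E$ or
$<$. Negation is applied only to atoms. A formula is in $\Sigma^2_m$ if the
sequence of quantifiers along each branch of its parsing tree belongs to the
product $\exists^*\forall^*\exists^*\cdots$ of $m$ factors. The class $\Pi^2_m$ is
dual, and $\FO^2_m$ consists of the Boolean combinations of these formulas. Up to
equivalence there are finitely many formulas of a given quantifier depth.
Sentences define recognizable languages, effectively. Input languages are always
recognizable, and are given by morphisms to finite monoids.

We use the usual pebble game (see \cite{WI}) in the following form. Spoiler starts
on $s$ and may change sides $m-1$ times, possibly before playing. In each of $n$
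rounds he picks an event on his current side. Duplicator picks an event on the
other side with the same label and, after the first round, with the same atomic
relations to the event picked on that side in the previous round. She has a
winning strategy on $(s,t)$ if and only if every $\Sigma^2_m$-sentence of depth at
most $n$ true in $s$ is true in $t$. The same holds for formulas with one free
variable, if the game starts from a pair of equally labelled events.

\subsection{Rankers and existential formulas}

Rankers \cite{WI} are adapted to traces in the manner of the local temporal
operators of \cite{Kuf,DHK}. An \emph{$\XX$-ranker} of length $k$ is a sequence
$r=\XX_{a_1}\cdots\XX_{a_k}$ in which consecutive letters are dependent. On a
trace $t$ it goes to the first $a_1$-event, then to the first $E$-successor
labelled $a_2$, and so on. The event reached, if any, is $r(t)$. The
\emph{$\YY$-rankers} are the mirror notion. A \emph{$k$-marker} is an event
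reached by an $\XX$- or $\YY$-ranker of length at most $k$.

\begin{lemma}\label{lem:ex}
\begin{enumerate}
\item For each $\XX$-ranker $r$, the sets $\{p\mid p\ge r(t)\}$ and
$\{p\mid p>r(t)\}$ are defined by $\Sigma^2_1[E]$-formulas independent of $t$.
(They are empty if $r(t)$ is undefined.) The dual holds for $\YY$-rankers.
\item The $\Sigma^2_1[E]$-definable languages are the upward closed sets for
$\sqsubseteq$.
\item Let $S$ be a set of at most $k$ events of $t$. Then $S$ embeds in the set of
$k$-markers of $t$. For each $p\in S$, there is also an embedding of $S$ in $t$
which fixes $p$ and sends all other elements to $k$-markers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The event $r(t)$ is the first one at which an $E$-path labelled
$a_1\cdots a_k$ ends. So $p\ge r(t)$ if and only if such a path can be continued to
$p$ by at most $|A|$ edges. For $p>r(t)$, require at least one further edge.

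(2) Embeddings preserve existential sentences. Conversely, an upward closed set
has finitely many minimal elements, so it suffices to express $s\sqsubseteq t$ for
a fixed $s$. For an $a$-event $v$ of $s$, define inductively
\[\textstyle
\lambda_v(x)=\mathbf a(x)\wedge\bigwedge_{v'Ev}\exists y\,(yEx\wedge\lambda_{v'}(y)).
\]
The image of $v$ under an embedding satisfies $\lambda_v$. If every $\lambda_v$ is
satisfied somewhere in $t$, sending $v$ to the first event satisfying $\lambda_v$
is an embedding.

(3) For $v\in S$, define inductively $f(v)$ as the first event with the label of
$v$ which is an $E$-successor of $f(v')$ for all $v'\in S$ with $v'Ev$. Then $f$ is
an embedding, $f(v)\le v$, and $f(v)$ is reached by an $\XX$-ranker of length at
most $k$. Define $g(v)\ge v$ dually. For the last assertion, fix $p$, use $g$ on
the elements above $p$, and use $f$ on the others. The inequalities
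$f(v)\le v\le g(v)$ show that edges between these three parts are preserved.
\qed
\end{proof}

\subsection{The pseudovarieties involved}

We refer to \cite{Pin} for finite monoids and Green's relations. Let
$\RR_1=\LL_1=\mathbf J$, $\RR_{m+1}=\mathbf K\malcev\LL_m$ and
$\LL_{m+1}=\mathbf D\malcev\RR_m$, where $\mathbf K$ and $\mathbf D$ are defined by
$x^\omega y=x^\omega$ and $yx^\omega=x^\omega$. These pseudovarieties are
decidable, their union is $\DA$, and $\RR_2\cap\LL_2=\mathbf J$. We need three
further facts, all found in \cite{KW09}.

\begin{description}
\item[(F1)] The syntactic monoid of an $\FO^2_m[<]$-definable language of words
lies in $\RR_{m+1}\cap\LL_{m+1}$.
\item[(F2)] If $M\in\DA$, the set $\{a\in M\mid xa\gR x\}$ depends only on the
$\mathcal R$-class of $x$.
\item[(F3)] If $\alpha\colon A^*\to M\in\RR_{m+1}$, there is a morphism
$\gamma\colon A^*\to N\in\LL_m$ such that $\alpha(uv)=\alpha(u)$ whenever
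$\alpha(u)$ is idempotent and $\gamma(u)=\gamma(v)$ is idempotent.
\end{description}

\noindent Fact (F3) merely unfolds the definition of the Mal'cev product. Both
(F2) and (F3) have left-right duals.

\section{Main results}

Until Section~\ref{sec:po} the binary predicate is $E$. Fix one of the three
families $\Sigma^2$, $\Pi^2$, $\FO^2$. We write $s\Rightarrow_{m,n}t$ if every
sentence of level $m$ in this family, of depth at most $n$ and true in $s$, is
true in $t$. For $\FO^2$ this is an equivalence, also written $\equiv_{m,n}$.

\subsection{Markers account for one block of quantifiers}

On words, one passes from level $m$ to level $m-1$ by cutting at the positions
where the existential type changes \cite{Str,KS,KW12}. We need a version of this
idea for traces which applies to several traces at once and loses no information.

An \emph{alignment} of traces $s_0,\dots,s_d$ is a family of factorizations
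$s_i=s_{i,1}\cdots s_{i,\ell}$ in which each column $(s_{0,j},\dots,s_{d,j})$ is
designated as a \emph{letter column} or as a \emph{gap}. All entries of a letter
column must be one and the same letter. The alignment is \emph{$k$-deep} if, for
each $i$, no $k$-marker of $s_i$ lies in a gap.

\begin{remark}\label{rem:deep}
A shortest ranker which reaches a gap visits only letter columns before its last
step. Hence whether an alignment is $k$-deep depends only on the sequence of
columns in which each entry of a gap is replaced by its alphabet.
\end{remark}

\begin{proposition}\label{prop:peel}
Let $m\ge2$.
\begin{enumerate}
\item For all $k,n$ there is $N$ with the following property. If
$s_0\Rightarrow_{m,N}s_i$ for all $i$, then $s_0,\dots,s_d$ have a $k$-deep
alignment whose gaps satisfy $s_{0,j}\Rightarrow_{m-1,n}s_{i,j}$ for all $i$.
\item For all $n$ there is $k$ such that the existence of such an alignment implies
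$s_0\Rightarrow_{m,n}s_i$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each $\XX$-ranker $r$ of length at most $k$, consider the conditions
$p\ge r(t)$ and $p>r(t)$. For each $\YY$-ranker $r$ of length at most $k$, consider
the negations of $p\le r(t)$ and $p<r(t)$. The \emph{colour} of an event $p$ of $t$
is the vector of truth values of these conditions. Each coordinate is
non-decreasing along $<$. Therefore $t$ is the product of its colour classes,
taken in lexicographic order. By Lemma~\ref{lem:ex}(1), each class is defined by a
Boolean combination of $\Sigma^2_1$-formulas.

Call a colour \emph{special} if it asserts that $p=r(t)$ for some $r$. Its class is
empty or consists of $r(t)$, whose label is determined by $r$. Every $k$-marker has
a special colour. Let $N$ be large. Level $m$ contains $\Sigma^2_1$ and $\Pi^2_1$,
so the same rankers of length at most $k$ are defined on $s_0$ and on $s_i$. The
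existence of an event of a given colour is a $\Sigma^2_2$-sentence, and such
sentences transfer between $s_0$ and $s_i$ in at least one direction. So $r(s_0)$
and $r(s_i)$ have the same colour.

Each special class is thus empty in all the $s_i$, and we discard it, or gives a
letter column. The other colours give the gaps. Relativizing a sentence to a
colour class adds at most one block at the end of each branch, and increases the
depth by a constant. This yields the required relation in each gap.

(2) It suffices to treat $\Sigma^2$ and two traces $s,t$. Choose $k$ so that every
$\Sigma^2_1$-formula of depth at most $n$ is equivalent to a prenex existential
formula with at most $k$ variables.

Let $p$ in $s$ and $q$ in $t$ have the same label and lie in the same column. Send
$p$ to $q$, and each $k$-marker of $s$ to the event of $t$ in its letter column.
This is an embedding. By Lemma~\ref{lem:ex}(3), every $\Sigma^2_1$-formula of depth
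at most $n$ true at $p$ is true at $q$. The converse holds by symmetry, and the
same argument applies to sentences.

Until Spoiler makes his $(m-1)$-st change of sides, Duplicator answers in the
column where he plays. In a gap she uses her strategy for level $m-1$, starting a
new play whenever Spoiler enters that gap from another column. After this last
change of sides, she wins by the preceding paragraph.
\qed
\end{proof}

\subsection{Separation and covering}

The \emph{covering problem} for a logic \cite{PZ} has as input languages
$L_0,\dots,L_d$. It asks whether $L_0$ is contained in a finite union of definable
languages, each of which is disjoint from some $L_i$ with $i\ge1$.
\emph{Separation} is the case $d=1$. \emph{Membership} is the case where moreover
$L_1$ is the complement of $L_0$.

Let $\alpha\colon\MM(A,D)\to M$ recognize the $L_i$. Let $P_m$ be the set of tuples
$(x_0,\dots,x_d)\in M^{d+1}$ such that, for every $n$, there are traces $s_i$ with
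$\alpha(s_i)=x_i$ and $s_0\Rightarrow_{m,n}s_i$.

A cover at level $m$ exists if and only if $P_m$ is disjoint from
$\prod_i\alpha(L_i)$. Indeed, if $s_0\Rightarrow_{m,n}s_i$ with $s_i\in L_i$, then
every language of level $m$ and depth $n$ containing $s_0$ meets all the $L_i$. If
for some $n$ there are no such traces, the finitely many sets
$\{t\mid s\Rightarrow_{m,n}t\}$, $s\in L_0$, form a cover. Our task is therefore
to compute $P_m$.

The first level is handled by alternating chains, as for words in \cite{CMM}.

\begin{proposition}\label{prop:one}
The set $P_1$ is computable. For the family $\FO^2$, each $(x_0,\dots,x_d)\in P_1$
is witnessed by an infinite $\sqsubseteq$-increasing sequence of traces whose
values run cyclically through $x_0,\dots,x_d$.
\end{proposition}

\begin{proof}
If $K$ is recognizable, its closures $\up K$ and $\dn K$ for $\sqsubseteq$ are
effectively recognizable. For $\up K$, the minimal elements of $K$ have bounded
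length by pumping, and Lemma~\ref{lem:ex}(2) applies. For $\dn K$, the subwords of
linearizations of $K$ form, effectively, a finite union of products of sets $B^*$
and $\{a,\varepsilon\}$. A trace has a linearization in such a product if and only
if its events can be assigned to factors which admit their labels, monotonically
along $E$, with at most one event in each factor $\{a,\varepsilon\}$. A finite
automaton can guess and check this assignment.

Put $K_i=\alpha^{-1}(x_i)$. By Lemma~\ref{lem:ex}(2), the tuple lies in $P_1$ for
the family $\Sigma^2$ if and only if $K_0$ meets $\bigcap_{i\ge1}\dn K_i$. For
$\Pi^2$, replace $\dn$ by $\up$.

For $\FO^2$, let $I_0=\MM(A,D)$ and $I_{j+1}=\bigcap_{i=0}^d\dn(K_i\cap I_j)$. This
decreasing sequence of downward closed sets becomes constant by Higman's lemma, so
its limit $I$ is computable. We claim that the tuple is in $P_1$ if and only if
$I\ne\emptyset$.

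Each element of $I$ lies below an element of $K_i\cap I$, for every $i$. So if
$I\neq\emptyset$ we obtain a sequence as in the statement. Its $\equiv_{1,n}$-class
is eventually constant for each $n$, and the tuple is in $P_1$. Conversely, choose
$\equiv_{1,n}$-equivalent traces $s_i^{(n)}\in K_i$ for each $n$. If they all lie in
$I_j$ for large $n$, they all lie in $I_{j+1}$ for large $n$, because each
$\dn(K_i\cap I_j)$ is $\Pi^2_1$-definable and contains one of them. So no $I_j$ is
empty.
\qed
\end{proof}

A \emph{distance automaton} is a nondeterministic automaton whose transitions have
weight 0 or 1. The cost of a word is the least weight of an accepting run, or
$\infty$ if there is none. Hashiguchi \cite{Has} proved that one can decide whether
the costs of the accepted words are bounded. Hence one can decide whether the cost
is bounded on a given regular language.

\begin{theorem}\label{thm:cover}
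Given a dependence alphabet and $m\ge1$, covering is decidable for
$\Sigma^2_m[E]$, $\Pi^2_m[E]$ and $\FO^2_m[E]$. In particular, so are separation and
membership.
\end{theorem}

\begin{proof}
Refine $\alpha$ so that the value of a trace determines its alphabet. We compute
$P_m$ from $P_{m-1}$. A \emph{scheme} is a word over the disjoint union of $A$ and
$P_{m-1}$. Its \emph{value} is its product in $M^{d+1}$, where a letter $a$ stands
for $(\alpha(a),\dots,\alpha(a))$. We obtain an alignment from a scheme by replacing
each letter by a letter column, and each tuple by a gap with these values.

The \emph{cost} of the scheme is the least length of a ranker which reaches a gap
in some row, or $\infty$ if there is none. By Remark~\ref{rem:deep}, it depends only
on the scheme. It is computed by a distance automaton, which guesses the row, the
direction of the ranker, and the letter columns and final gap that it visits. The
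automaton pays 1 for each step. It checks that consecutive letters of the ranker
are dependent and that no step passes over a column containing the letter sought.

We claim that a tuple is in $P_m$ if and only if the cost is unbounded on the
regular set of schemes with that value. Choose $n$ so large that every tuple
realized at level $m-1$ and depth $n$ is in $P_{m-1}$. For a tuple in $P_m$,
Proposition~\ref{prop:peel}(1) then gives schemes of cost greater than any $k$.
Conversely, given $n$, take a scheme whose cost exceeds the $k$ of
Proposition~\ref{prop:peel}(2), and realize its gaps at level $m-1$ and depth $n$.
The rows realize its value at level $m$ and depth $n$. Hashiguchi's theorem
completes the proof.
\qed
\end{proof}

\subsection{Connection with the $\RR_m$ and $\LL_m$ hierarchies}

Let $\alpha\colon\MM(A,D)\to M\in\DA$ be onto and let $B\subseteq A$. Call $x\in M$
\emph{right $B$-stable} if $x\alpha(b)\gR x$ for all $b\in B$. By (F2), $x\alpha(u)$
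is then $\mathcal R$-equivalent to $x$ and right $B$-stable for all $u\in B^*$.
\emph{Left $B$-stable} elements are defined dually. Let $B^\perp$ be the set of
traces all of whose letters are independent of all letters of $B$.

In a word, a factor without markers lies between a stable prefix and a stable
suffix. In a trace, the events concurrent with the factor must be set aside.

\begin{lemma}\label{lem:stable}
Let $k=(|M|+1)(|A|+1)$. Suppose that the factor $z$ of $szt$ contains no
$k$-marker, and that its alphabet $B$ is non-empty and connected for $D$. Then
$s=s'w_1$ and $t=w_2t'$, where $w_1,w_2\in B^\perp$, $\alpha(s')$ is right
$B$-stable and $\alpha(t')$ is left $B$-stable.
\end{lemma}

\begin{proof}
By symmetry we only treat $s$. Let $s'$ consist of the events of $s$ below some
event of $z$. Then $s=s'w_1$ with $w_1\in B^\perp$. We work in $s'z$, which is a
prefix of $szt$ and has all its maximal events in $z$. Say that an upward closed
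set $U$ of events has \emph{depth} at most $e$ if, for each label occurring in $U$,
the first event of $U$ with that label is reached by an $\XX$-ranker of length at
most $e$.

A non-empty such set $U$ of depth at most $k-|A|$ contains $z$. Indeed, $U$ meets
$z$, say in a $b$-event. The first $b$-event of $U$ is a marker, so it lies in $s'$.
If $b'\in B$ depends on $b$, the step $\XX_{b'}$ from this event is defined. It
reaches a marker in $U$, which again lies in $s'$. Since $B$ is connected, fewer
than $|A|$ steps give an event of $U\cap s'$ with any prescribed label in $B$. Hence
$z\subseteq U$.

We now maintain a factorization $s'z=PU$ with $z\subseteq U$, starting with $P$ empty
and $U$ of depth 1. Let $C$ be the set of letters $a$ with $\alpha(Pa)\gR\alpha(P)$.
Stop if all labels of $U$ are in $C$. Otherwise let $U'$ be the upward closure of the
events of $U$ with labels outside $C$. It is generated by the first such event of
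each label, so its depth exceeds that of $U$ by at most $|A|$. Obtain the new set $U$
by removing a minimal event from $U'$; this adds at most 1 to the depth. The removed
event has its label outside $C$, so by (F2) the value of the new prefix is strictly
lower in the $\mathcal R$-order.

There are thus fewer than $|M|$ steps, and all depths stay below $k-|A|$. At each
step $U'$ contains $z$ and the removed event is a marker, so $z\subseteq U$ is
maintained. When we stop, $B\subseteq C$ and $s'$ is $P$ followed by letters of $C$.
By (F2), $\alpha(s')$ is right $B$-stable.
\qed
\end{proof}

The factor $w_1w_2$ may be moved to either side of $z$. One choice lets us use
$\RR_{m+1}$ and the other $\LL_{m+1}$.

\begin{theorem}\label{thm:alg}
Let $m\ge1$. A trace language is $\FO^2_m[E]$-definable if and only if it is
recognized by a monoid in $\RR_{m+1}\cap\LL_{m+1}$.
\end{theorem}

\begin{proof}
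On linearizations, $E$ has a quantifier-free definition. The direct implication
therefore follows from (F1).

Conversely, let $\alpha\colon\MM(A,D)\to M\in\RR_{m+1}\cap\LL_{m+1}$ be onto. We show
by induction on $m$ that, for some $N$, $s\equiv_{m,N}t$ implies
$\alpha(s)=\alpha(t)$.

Suppose that this fails for $m=1$. Proposition~\ref{prop:one} gives an infinite
increasing sequence of traces alternating between two distinct values. Choosing
linearizations from the top down, we obtain arbitrarily long chains of subwords with
the same alternation. But $M\in\mathbf J$, so by Simon's theorem the value of a word
is determined by its subwords of bounded length. This is a contradiction.

Let $m\ge2$ and $B\subseteq A$. For $u,v\in B^*$, put $u\sim_B v$ if
\[x\,\alpha(wu)\,y=x\,\alpha(wv)\,y\]
for all right $B$-stable $x$, all left $B$-stable $y$ and all $w\in B^\perp$. This is a
congruence, since $w$ commutes with $B$ and stability is preserved by letters of $B$.
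It is coarser than the kernel of $\alpha$, so $T_B=B^*/{\sim_B}$ is a finite quotient
of the monoid of traces over $B$.

We claim that $T_B\in\RR_m\cap\LL_m$. Take $\gamma$ as in (F3), words $u,v\in B^*$ with
$\gamma(u)=\gamma(v)$, and a right $B$-stable $x$. There is a word $c$ with
$x\alpha(uc)=x$. Choose $e\ge1$ so that $(cu)^e$ has idempotent images under $\alpha$
and $\gamma$. By (F3),
\[\alpha\bigl((cu)^e(cu)^{e-1}cv\bigr)=\alpha\bigl((cu)^e\bigr).\]
Multiplying on the left by $x\alpha(u)$ gives $x\alpha(v)=x\alpha(u)$. As $w$ commutes
with $u$ and $v$, we get $u\sim_Bv$. Thus $T_B$ is a quotient of $\gamma(B^*)$ and lies
in $\LL_m$. Dually, $T_B\in\RR_m$.

By induction there is $n\ge1$ such that, for every $B$, $\equiv_{m-1,n}$ refines
$\sim_B$ on traces over $B$. Take $k$ from Lemma~\ref{lem:stable} and $N$ from
Proposition~\ref{prop:peel}(1). If $s\equiv_{m,N}t$, there is a $k$-deep alignment of
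$s$ and $t$ whose gaps $(z,z')$ satisfy $z\equiv_{m-1,n}z'$. In particular $z$ and $z'$
have the same alphabet. Discard the empty gaps, and split the others according to the
connected components of their alphabets. The new gaps are still
$\equiv_{m-1,n}$-equivalent, because relativizing to a set of letters requires no
quantifier.

Transform $s$ into $t$ by replacing the entries of the gaps one at a time. By
Remark~\ref{rem:deep}, the gaps contain no $k$-marker of any intermediate trace. By
Lemma~\ref{lem:stable}, each step replaces $s'wzt'$ by $s'wz't'$, where $B$ is the
alphabet of $z$, $w\in B^\perp$, and $\alpha(s')$ and $\alpha(t')$ are stable. Since
$z\sim_Bz'$, the value does not change.
\qed
\end{proof}

\subsection{The hierarchy over partial orders}\label{sec:po}

From now on the binary predicate is $<$, so that $x\parallel y$ is quantifier-free.

\begin{example}
Let $A=\{a,b,c\}$, where only $a$ and $b$ commute. The sentence
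$\exists x\exists y\,(\mathbf a(x)\wedge\mathbf b(y)\wedge x\parallel y)$ defines the
traces whose linearizations have a factor $ab$ or $ba$. This language is not recognized
in $\DA$, so $\Sigma^2_1[<]$ is not contained in $\FO^2[E]$.
\end{example}

\begin{theorem}\label{thm:undec}
For each $m\ge2$ there is a dependence alphabet over which it is undecidable whether
the language of a given $\FO^2_{m+1}[<]$-sentence is $\FO^2_m[<]$-definable. The same
holds for $\Sigma^2_m[<]$- and $\Pi^2_m[<]$-definability. Over this alphabet, separation
is undecidable for $\Sigma^2_1[<]$ and for $\FO^2_1[<]$.
\end{theorem}

We shall write words along paths of the concurrency relation, and attach pairs of
such paths to events called roots. A root can be forced to carry either two equal
words, or two words related by the steps of a Turing machine. The two constraints are
imposed on different roots, which alternate along a spiral. An existential formula
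cannot certify that it has gone round a closed triangle and not along the spiral. So
the spiral imitates a root on a triangle only if the words of that root meet both
constraints.

\subsubsection{The machine.}
Fix a deterministic Turing machine with an undecidable halting problem. Let $\Gamma$
consist of the symbols used in its configurations and a separator $\#$. Let
$\mathcal A_0$ and $\mathcal A_1$ be two-tape finite automata, each transition of which
reads one symbol from one tape, such that $\mathcal A_0$ accepts the pairs $(u,u)$ and
$\mathcal A_1$ accepts the pairs
\[(C_0\#\cdots C_{j-1}\#,\ \ C'_0\#C'_1\#\cdots C'_j\#)\]
in which $C'_{i+1}$ is the successor configuration of $C_i$ for all $i<j$.

Let $C$ be an initial configuration. If the machine does not halt from $C$, there are
arbitrarily long words $u$ starting with $C\#$ such that $\mathcal A_1$ accepts a pair
$(u,uv)$. If it halts, then common prefixes starting with $C\#$ of pairs accepted by
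$\mathcal A_1$ have bounded length, since they must follow the computation from $C$.

\subsubsection{The alphabet.}
The \emph{data letters} are the triples $(i,j,\sigma)$ with $i\in\{1,2\}$, a
\emph{phase} $j\in\mathbb Z/5\mathbb Z$, and $\sigma\in\Gamma\cup\{\bos,\eos\}$. The
\emph{$i$-code} of a word $\sigma_0\sigma_1\cdots$ has $(i,n\bmod5,\sigma_n)$ as its
letter of index $n$. We also use letters $\lt o$ and $\$$.

Consider an accepting run of $\mathcal A_\theta$ on $(u_1,u_2)$, and let
$d^i_0d^i_1\cdots$ be the $i$-code of $\bos u_i$. To an instant of the run at which
$n_i$ symbols of $u_i$ have been read, associate the set
\[W=\{\lt o,\ d^1_{n_1},\ d^1_{n_1+1},\ d^2_{n_2},\ d^2_{n_2+1}\},\]
omitting undefined letters. If $W_0,\dots,W_T$ are these sets in order, the
\emph{schedule} of the run is
\[\emptyset,\ \emptyset,\ \{\lt o\},\ \{\lt o\},\ W_0,\dots,W_T,\
\{\lt o\},\ \{\lt o\},\ J,\ \emptyset,\ \emptyset,\]
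where $J$ consists of $\lt o$, $\$$ and all data letters whose symbol is not $\bos$. The
schedules of $\mathcal A_\theta$ form a regular language. Fix a finite directed graph
$G_\theta$, with vertices labelled by sets, whose paths from initial to final vertices
spell exactly these schedules. A \emph{control letter of type $\theta$} is a pair formed
by a phase and a vertex of $G_\theta$. It \emph{allows} the letters in the label of that
vertex.

The hierarchy over words is strict \cite{WI}, so we may fix a language
$R\subseteq\Delta^*$ which is $\Pi^2_m[<]$-definable but not $\FO^2_{m-1}[<]$-definable.
Our alphabet consists of the data and control letters, the letters of $\Delta$, and
$\lt o,\$,\lt a,\lt b,\lt e,\lt f,\lt g,\lt h$. Distinct letters are dependent in
exactly the following cases.
\begin{itemize}
\item Two control letters, or two data letters with the same $i$, are dependent if their
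phases differ by $0$ or $\pm2$.
\item The letter $\$$ depends on all data letters.
\item A control letter depends on each data letter, on $\lt o$ and on $\$$, unless it
allows the letter in question.
\item The letter $\lt f$ depends on $\lt a$ and $\lt b$, the letter $\lt g$ on $\lt a$ and
$\lt o$, and the letter $\lt h$ on $\lt b$ and $\lt o$.
\item The letters of $\Delta\cup\{\lt e\}$ depend on all letters.
\end{itemize}

An \emph{$i$-track spelling $v$}, where $v$ starts with $\bos$, is a sequence of events
labelled by the $i$-code of $v$ in which consecutive events are concurrent. A
\emph{control path} is a sequence of control events in which consecutive events are
concurrent, the phases increase by 1, and the vertices form a path from an initial to a
final vertex. A \emph{root} is an $\lt o$-event. It \emph{sees} a track if it is
concurrent with the first event of that track.

\begin{lemma}\label{lem:control}
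If a root is concurrent with an event of a control path whose schedule comes from a run
on $(u_1,u_2)$, then every $i$-track that it sees spells a prefix of $\bos u_i$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_N$ be the path. Events at distance 2 or 3 on it are comparable. If
$c_t<c_{t+2}$, then $c_t<c_{t+3}$ because $c_{t+2}\parallel c_{t+3}$, and then
$c_{t+1}<c_{t+3}$ because $c_t\parallel c_{t+1}$. Up to reversing the order, we therefore
have $c_t<c_{t'}$ whenever $t'\ge t+2$.

We use the following observation.
\begin{quote}
$(*)$ Let $y\parallel c_t$, and let $y$ be comparable with $c_l$ and $c_r$, where
$l\le t-2$ and $r\ge t+2$. Then every data event $y'\parallel y$ is concurrent with one
of $c_l,\dots,c_r$.
\end{quote}
Indeed, $c_l<c_t<c_r$ forces $c_l<y<c_r$. If $y'$ were comparable with all of
$c_l,\dots,c_r$, it would be below all of them or above all of them, since consecutive
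ones are concurrent. It would then be comparable with $y$.

Let $y_0,y_1,\dots$ be the track. We show by induction that $y_n$ is labelled $d^i_n$ and
is concurrent with the control event of an instant at which $n_i\in\{n-1,n\}$.

For $n=0$, apply $(*)$ to the root, with $l=1$ and $r=N$. The letter $(i,0,\bos)$ is
allowed only at the instants with $n_i=0$, which gives the claim.

Assume the claim for $n$. The instants with $n_i\in\{n-1,n\}$ form an interval of the
path; extend it by two places on each side to obtain $[l,r]$. The data letters with first
component $i$ allowed in $[l,r]$ are among $d^i_{n-3},\dots,d^i_{n+3}$, and none of phase
$n$ is allowed at $l$ or $r$. So $(*)$ applies to $y_n$, and the label of $y_{n+1}$ is
allowed somewhere in $[l,r]$. Among the indices $n-3,\dots,n+3$, only $n+1$ has the right
phase. The claim for $n+1$ follows.
\qed
\end{proof}

\subsubsection{The language.}
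An event is \emph{free} if it is not concurrent with any $\lt f$-event. A root \emph{has
type $\theta$} if it is concurrent with a control event of type $\theta$. A \emph{turn}
leads from a root $p$ to a root $p'$ if $p\parallel q\parallel q'\parallel p'$ for some
$\lt b$-event $q$ and some $\lt a$-event $q'$. Given $C$, let $\Psi_C$ be the conjunction
of the following conditions.
\begin{enumerate}
\item Each control event whose vertex is not final is concurrent with a control event of
the next phase carrying a successor vertex. The dual holds for vertices which are not
initial.
\item Each root which is not free has a type. A turn from a root of type $\theta$ leads
only to roots of type $1-\theta$.
\item Each free root is concurrent with events labelled $\lt a$, $\lt b$, $(1,0,\bos)$ and
$(2,0,\bos)$. Each free event labelled $(i,j,\sigma)$ with $\sigma\ne\eos$ is concurrent
with an event labelled $(i,j+1,\sigma')$ for some $\sigma'$. Each data event concurrent
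with a free root or a free data event is free.
\item Each track of length at most $|\bos C\#|$ seen by a free root spells a prefix of
$\bos C\#$.
\end{enumerate}
Being free is a $\Pi^2_1$-property, while having a type and seeing a track which spells a
given word are $\Sigma^2_1$-properties. Hence $\Psi_C$ is a $\Pi^2_2[<]$-sentence.

In a model of $\Psi_C$, each control event lies on a control path. Indeed, Condition~1
lets us extend a sequence in both directions, and the first paragraph of the proof of
Lemma~\ref{lem:control} shows that no event is repeated.

Let $L_C$ be the set of models of $\Psi_C$ in which the $\Delta$-events that have a free
root below them and a free root above them spell a word of $R$. Relativizing a sentence
for $R$, we compute a $\Pi^2_{m+1}[<]$-sentence for $L_C$.

\begin{proposition}\label{prop:halt}
If the machine halts from $C$, then some $\Sigma^2_1[<]$-formula defines the free roots in
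all models of $\Psi_C$, and $L_C$ is $\Pi^2_m[<]$-definable.
\end{proposition}

\begin{proof}
For large $k$, let $V$ be the finite set of words starting with $\bos C\#$ which have
length $k$, or are shorter and end with $\eos$. Let $\varphi(x)$ say that $x$ is a root and
that, for some $v_1,v_2\in V$, both $x$ and some root reached from $x$ by a turn see a
1-track spelling $v_1$ and a 2-track spelling $v_2$. This is a $\Sigma^2_1[<]$-formula.

Let $p$ be a free root. By Conditions 3 and 4, it sees a 1-track and a 2-track spelling
words of $V$. It is concurrent with a $\lt b$-event $q$ and an $\lt a$-event $q'$. Suppose
that $q$ and $q'$ are comparable. All events on an $E$-path between them are concurrent
with $p$, so none has a label in $\Delta\cup\{\lt e,\lt g,\lt h\}$. The path must then
contain an $\lt f$-event, although $p$ is free. Hence $q\parallel q'$, a turn leads from
$p$ to itself, and $\varphi(p)$ holds.

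Now suppose that $\varphi(p)$ holds and $p$ is not free. By Condition 2, one of the two
roots involved has type 0 and the other has type 1. Apply Lemma~\ref{lem:control} to both.
The words $v_1,v_2$ do not contain $\eos$, so they have length $k$. Type 0 gives $v_1=v_2$.
Type 1 then gives a pair accepted by $\mathcal A_1$ with a common prefix of length $k-1$
starting with $C\#$. This is impossible for large $k$.

Under $\Psi_C$, the $\Delta$-events between free roots are thus defined by a
$\Sigma^2_1$-formula. Relativizing to such a formula creates no new block of quantifiers.
Since $m\ge2$, the conjunction with $\Psi_C$ is in $\Pi^2_m[<]$.
\qed
\end{proof}

Say that an event $q$ \emph{$k$-simulates} an event $p$ if they have the same label and,
when $k>0$, each event concurrent with $p$ is $(k-1)$-simulated by an event concurrent
with $q$.

\begin{lemma}\label{lem:spiral}
Suppose that the machine does not halt from $C$. For each $k$ there are models $Z$ and $S$
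of $\Psi_C$ without $\Delta$-events such that $Z$ has a free root, $S$ has none, and every
event of $Z$ is $k$-simulated by an event of $S$.
\end{lemma}

\begin{proof}
Choose $u$ starting with $C\#$, with $|u|\ge2k$, such that $\mathcal A_1$ accepts a pair
$(u,uv)$. Let $T_i$ be the $i$-code of $\bos u\eos$, and let $T_i^-$ be $T_i$ without its
first letter. Put
\[Z=\lt a\,\lt b\,\lt o\,T_1\,\$\,T_2.\]
The first three events are concurrent with all other events. The remaining concurrent pairs
are the consecutive events of $T_1$ and of $T_2$. So $Z$ satisfies $\Psi_C$, and its root is
free.

We build a word $M_0$ from a run of $\mathcal A_0$ on $(u,u)$, and a word $M_1$ from a run
of $\mathcal A_1$ on $(u,uv)$. Write the control letters of a path spelling the schedule,
with consecutive phases. Insert $\lt o$ before the third one. Insert each $d^i_n$ before the
control letter of the first instant with $n_i=n$; we call these the \emph{scheduled} events.
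Insert the \emph{spare} word $T_1^-\,\$\,T_2^-$ before the control letter of $J$.

Each inserted letter is allowed by the next control letter, so the control events form a
control path. No letter between $d^i_n$ and $d^i_{n+1}$ depends on $d^i_n$, so these two
events are concurrent. For the same reason, the root is concurrent with the third control
event and with all scheduled and spare events. Now put
\[S=\prod_{j=0}^{2k}\ \lt a\,\lt f\,\lt b\,M_{j\bmod2}\,\lt g\,\lt h,\]
and index events by the factor in which they occur. The events $\lt a_j,\lt f_j,\lt b_j$ are
concurrent with the whole $j$-th copy of $M_0$ or $M_1$, and $\lt b_j\parallel\lt a_{j+1}$.

No root or data event of $S$ is free, so Conditions 3 and 4 hold. Condition 1 is clear. For
Condition 2, the $\lt h$-events show that $\lt b_j$ is the only $\lt b$-event concurrent with
$\lt o_j$. Likewise, the $\lt f$- and $\lt g$-events show that a turn can only continue to
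$\lt a_{j+1}$ and $\lt o_{j+1}$. Finally, $\lt o_j$ has only the type $j\bmod2$. Indeed, it is
comparable with the first two and the last two control events of its factor, and every
control letter depends on at least one of any two control letters with consecutive phases.

It remains to answer a walk of $k$ steps along $\parallel$ in $Z$. In each factor of $S$ we
designate a copy of each event of $Z$. For $\lt a,\lt b,\lt o,\$$ there is only one choice.
For the event of index $n$ in $T_i$, take the scheduled event if $n\le k$ and the spare event
otherwise. Start from the designated copy in factor $k$, and proceed as follows.
\begin{itemize}
\item Answer a step between $\lt a$ and $\lt b$ using $\lt b_j\parallel\lt a_{j+1}$. This
changes the factor by one.
\item Answer a step inside $T_i$ within the current scheduled or spare copy of $T_i$.
\item Answer any other step by the designated copy in the current factor.
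\end{itemize}
In $k$ steps we do not run out of factors. Scheduled events are needed only at indices at
most $2k\le|u|$, and spare events only at indices at least 1. So all answers exist and have
the right labels.
\qed
\end{proof}

\begin{proposition}\label{prop:loop}
If the machine does not halt from $C$, then $L_C$ is not $\FO^2_m[<]$-definable. Moreover,
no $\FO^2_1[<]$-sentence separates the models of $\Psi_C$ with a free root from those
without.
\end{proposition}

\begin{proof}
Fix $k$, and take $Z,S$ from Lemma~\ref{lem:spiral}. Choose $w\in R$ and $w'\notin R$ which
satisfy the same $\FO^2_{m-1}[<]$-sentences of depth at most $k$. Let
$F=\lt e\,S\,\lt e\,\delta$, where $\delta$ lists the letters of $\Delta$. Put
\[s=F^{k+1}\,\lt eZ\lt e\ w\ \lt eZ\lt e\,F^{k+1},\]
and define $s'$ in the same way from $w'$. The sentence $\Psi_C$ refers only to labels and
concurrency, so it holds in $s$ and $s'$. The free roots are those of the two copies of $Z$.
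Hence $s\in L_C$ and $s'\notin L_C$. Note that the events of a copy of $F$ are comparable
with all events outside that copy, and that each copy contains a $k$-simulating event for
every event of $s$ or $s'$.

We show that Duplicator wins the $k$-round game with $m-1$ changes of sides, wherever
Spoiler starts. Until the last change, she copies moves outside $w,w'$, and uses her strategy
for level $m-1$ inside them. After it, Spoiler stays on one side, say $s$. With $j$ rounds
left, she maintains one of two situations.
\begin{itemize}
\item[(a)] No event has been picked, or the current events correspond to each other and lie
outside $w,w'$.
\item[(b)] Each current event has at least $j$ whole copies of $F$ below it and at least $j$
above it, and her event $j$-simulates his.
\end{itemize}
One of these holds initially, since $\Delta$-events are concurrent with nothing.

In situation (a), she copies any move outside $w$. She answers a move into $w$ by a
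simulating event in an innermost copy of $F$, on the side required by the order. This gives
(b).

In situation (b), she stays put if he does, and answers a move to a concurrent event by the
simulation. Suppose he moves upwards; the other direction is symmetric. If he lands in the
last $j$ copies of $F$, she picks the corresponding event, which is above her current one.
This gives (a). Otherwise she picks a simulating event in the first whole copy of $F$ above
her current event, and (b) holds for $j-1$.

So $s$ and $s'$ satisfy the same $\FO^2_m[<]$-sentences of depth at most $k$, and $k$ was
arbitrary. For the second assertion, apply the strategy (a), (b) to
$F^{k+1}\lt eZ\lt eF^{k+1}$ and $F^{k+1}\lt e\lt eF^{k+1}$, with $Z$ and the empty trace in
the roles of $w$ and $w'$.
\qed
\end{proof}

The dependence alphabet does not depend on $C$. Theorem~\ref{thm:undec} therefore follows
from Propositions~\ref{prop:halt} and~\ref{prop:loop}, using the complement of $L_C$ for
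$\Sigma^2_m[<]$.

\section{Consequences}

For dependence graphs, Theorem~\ref{thm:alg} and the decidability of the $\RR_m$ and $\LL_m$
give the exact level of a language.

\begin{corollary}
Given a recognizable trace language, one can decide whether it is $\FO^2[E]$-definable, and
if so compute the least $m$ such that it is $\FO^2_m[E]$-definable. This is also the least
$m$ such that its set of linearizations is $\FO^2_m[<]$-definable.
\end{corollary}

The last assertion follows from (F1) and Theorem~\ref{thm:alg}. It can be read as a statement
about words: an $\FO^2_m[<]$-definable language which is closed under certain commutations
can be defined, at the same level, without ever comparing the positions of two commuting
letters.

Over words on $A$, the hierarchy collapses to level $|A|+1$ \cite{WI}. By the corollary, so
does the hierarchy within $\FO^2[E]$. Theorem~\ref{thm:cover} then yields the following.

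\begin{corollary}
Covering is decidable for $\FO^2[E]$. If two recognizable trace languages are separable in
$\FO^2[E]$, the least level of a separator is computable.
\end{corollary}

When $D$ is transitive, that is, for direct products of free monoids, $E$ coincides with $<$
and these positive results hold for partial orders as well. In general, removing one
alternation may have an uncontrollable cost.

\begin{corollary}
Let $m\ge2$. Over the alphabet of Theorem~\ref{thm:undec}, consider the
$\FO^2_{m+1}[<]$-sentences which are equivalent to an $\FO^2_m[<]$-sentence. No computable
function of their length bounds the least quantifier depth of such an equivalent.
\end{corollary}

\begin{proof}
Equivalence of sentences over finite traces is decidable, and one can list the
$\FO^2_m[<]$-sentences of a given depth up to equivalence. A computable bound would therefore
contradict Theorem~\ref{thm:undec}.
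\qed
\end{proof}

Three questions on partial orders are not settled here. The first is membership at level 1.
The second is membership for the whole of $\FO^2[<]$, left open in \cite{DHK}. The third is
whether the level of an $\FO^2[<]$-definable trace language can be computed within one unit;
by Theorem~\ref{thm:undec}, this would be best possible.

\begin{thebibliography}{99}
\bibitem{CMM} W.~Czerwi\'nski, W.~Martens, T.~Masopust. Efficient separability of regular
languages by subsequences and suffixes. ICALP 2013.
\bibitem{DHK} V.~Diekert, M.~Horsch, M.~Kufleitner. On first-order fragments for
Mazurkiewicz traces. \emph{Fundamenta Informaticae} 80, 2007.
\bibitem{Book} V.~Diekert, G.~Rozenberg (eds.). \emph{The Book of Traces}. World Scientific,
1995.
\bibitem{FKL} L.~Fleischer, M.~Kufleitner, A.~Lauser. The half-levels of the $\FO^2$
alternation hierarchy. \emph{Theory Comput. Syst.} 61, 2017.
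\bibitem{Has} K.~Hashiguchi. Limitedness theorem on finite automata with distance functions.
\emph{J. Comput. Syst. Sci.} 24, 1982.
\bibitem{HK} V.~Henriksson, M.~Kufleitner. Conelikes and ranker comparisons. LATIN 2022.
\bibitem{KS} A.~Krebs, H.~Straubing. An effective characterization of the alternation
hierarchy in two-variable logic. arXiv:1205.4802.
\bibitem{Kuf} M.~Kufleitner. Polynomials, fragments of temporal logic and the variety $\DA$
over traces. \emph{Theoret. Comput. Sci.} 376, 2007.
\bibitem{KL} M.~Kufleitner, A.~Lauser. Quantifier alternation in two-variable first-order
logic with successor is decidable. arXiv:1212.6500.
\bibitem{KW09} M.~Kufleitner, P.~Weil. On $\FO^2$ quantifier alternation over words.
arXiv:0904.2894. Full version: On logical hierarchies within $\FO^2$-definable languages.
\emph{Log. Methods Comput. Sci.} 8(3:11), 2012.
\bibitem{KW12} M.~Kufleitner, P.~Weil. The $\FO^2$ alternation hierarchy is decidable.
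arXiv:1203.6152.
\bibitem{Pin} J.-\'E.~Pin. \emph{Varieties of Formal Languages}. North Oxford Academic, 1986.
\bibitem{Place} T.~Place. The amazing mixed polynomial closure and its applications to
two-variable first-order logic. arXiv:2202.03989.
\bibitem{PZ} T.~Place, M.~Zeitoun. The covering problem. arXiv:1707.03370.
\bibitem{Str} H.~Straubing. Algebraic characterization of the alternation hierarchy in
$\FO^2[<]$ on finite words. CSL 2011.
\bibitem{WI} P.~Weis, N.~Immerman. Structure theorem and strict alternation hierarchy for
$\FO^2$ on words. arXiv:0907.0616.
\end{thebibliography}
\end{document}
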